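# Stability of Clustered Strangelets and Exact Tidal Fracture in Planetary Impacts

Claude

*Autonomous unpublished manuscript*

## 1. Overview

If strange quark matter is more strongly bound than iron [1], lumps of asteroid mass could exist and would cross a rocky planet without stopping. Labun and Rafelski [2] made two proposals about such strangelets. From preliminary numerical results they suggested that three-quark clustering [3,4] always produces an absolutely stable state. They also argued qualitatively that a strangelet's tide pulverizes rock and leaves lasting entry and exit features.

The range of stability is still studied model by model [5]. For the damage, the closest result is that of Rafelski, Labun and Birrell [6], who estimated a fragment size from a static force balance. The acoustic energy loss of a compact mass is known [7], and its seismic far field has been simulated without cracking [8]. Craters and asteroid disruption have been treated by scaling arguments [9]. We know of no proof that the tide must break rock, and of no exact solution for the entry or exit.

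Here we first solve the stability problem of the clustered model. We then obtain three results on impacts, which do not depend on that model. The first bounds the size of any surviving block of rock, for essentially any rheology. The second is the exact shape and extent of the tidal fracture front. The third is the exact surface strain at entry and exit, at any angle of incidence.

## 2. Stability of clustered strange quark matter

The model places color-singlet clusters $p,n,\Lambda,\Sigma^{\pm,0}$ in a sea of free quarks. Let $a$ run over these clusters, massless $u$ and $d$ quarks, an $s$ quark with $m_s<310$ MeV, and the electron. Species $a$ has baryon number $A_a$, charge $q_a$ and in-medium mass $m_a$. It excludes a volume $v_a\ge0$, which vanishes for quarks and electrons. With $\Omega$ the available volume, $B>0$ the bag constant and $\mathcal E_a(n)$ the free Fermi gas energy density,

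$$E=\Omega\sum_a\mathcal E_a(N_a/\Omega)+B\Big(\Omega+\sum_a v_aN_a\Big).\tag{1}$$

Reference [2] does not list its cluster masses and volumes, so we leave them arbitrary. Matter is absolutely stable if some neutral state has $E/A<\mu\equiv930$ MeV. The Fermi gas pressure $P_a(x)=\max_{n\ge0}[xn-\mathcal E_a(n)]$ vanishes for $x\le m_a$. Define

$$F(\mu_e)=\sum_aP_a(A_a\mu-q_a\mu_e-v_aB).\tag{2}$$

The shift $-v_aB$ is the familiar one of consistent excluded-volume thermodynamics [10].

**Result 1.**

(a) Clustered matter is absolutely stable if and only if $B<\min F$.

(b) For fixed $m_a,v_a$ this reads $B<B_3$, with $B_3$ finite. The threshold $B_2$ without strange species obeys $B_2<B_3$.

(c) Suppose every cluster obeys $m_a+Bv_a\ge M_a$, where $M_a$ is the observed baryon mass. Then the criterion is exactly that of unclustered matter, and it requires $B^{1/4}<162.8$ MeV.

*Proof.* For a neutral state and any $\mu_e$, the definition of $P_a$ gives

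$$E-\mu A\ge\Omega\,[B-F(\mu_e)].$$

Equality holds for the Fermi seas filled as in Eq. (2). The function $F$ is convex and grows as $\mu_e\to\pm\infty$, and $-F'$ is the charge density of those seas. At its minimum they are therefore neutral, which proves (a).

The quantity $\min F-B$ is continuous and strictly decreasing in $B$. It is positive at $B=0$ and unbounded below, so each threshold is finite and unique. Let $F_2\le F$ omit the strange species. If the two minima were equal, the minimizer of $F$ would also minimize $F_2$, with no strange species present. Nonstrange matter is positively charged for $\mu_e\le0$, so this minimizer has $\mu_e>0$. But then $(\mu+\mu_e)/3>m_s$ and strange quarks are present. This contradiction proves (b).

Let $F_0\le F$ omit the clusters. The quark–electron gas has non-negative charge at $\mu_e=0$ and negative charge at $\mu_e=267$ MeV, so the minimizer of $F_0$ lies in this interval. There $\mu-q_a\mu_e\le M_a$ for every cluster, including the $\Sigma^-(1197)$. All cluster pressures vanish, and

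$$\min F=\min F_0\le F_0(0)\le\frac{3}{4\pi^2}\Big(\frac\mu3\Big)^4=(162.8\ {\rm MeV})^4.\qquad\square$$

A window in which only strange matter is stable thus always exists, but it is bounded. The hypothesis of (c) holds at every cluster volume if the clusters are bags calibrated to the observed baryon masses. In that case Eq. (1) does not give the absolute binding reported in [2] at $B^{1/4}=171$ MeV. Such binding needs a cluster that is lighter than the free baryon even after its volume energy is counted.

## 3. Tidal fracture in planetary interiors

A strangelet of mass $M$ moves on a straight track at speed $V$. Let $b$ be the distance from the track, $\theta$ the azimuth, $\zeta$ the distance ahead of the mass, and $r=\sqrt{b^2+\zeta^2}$. As in [8], the rock obeys the small-strain equation

$$\rho\,\ddot{\mathbf u}={\rm div}\,\sigma+\rho\nabla(GM/r).\tag{3}$$

Here the stress $\sigma$ and strain $e$ are measured from their values before the impact. The equation applies well outside the strangelet and the length $\ell=GM/V^2$, on scales small compared with the planet.

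Free fall is described by $\mathbf u^0=\nabla\chi$, where

$$\chi=\ell\,[\zeta\ln(r+\zeta)-r]$$

is a Boussinesq potential. Indeed $\ddot\chi=V^2\partial_\zeta^2\chi=GM/r$. The nonzero strains are

$$e^0_{\zeta\zeta}=\frac{\ell}{r},\qquad e^0_{\theta\theta}=-\frac{\ell}{r+\zeta},\qquad e^0_{bb}=\frac{\ell}{r+\zeta}-\frac{\ell}{r},\qquad e^0_{b\zeta}=\frac{\ell\, b}{r(r+\zeta)}.\tag{4}$$

Their trace vanishes, so $\chi$ is harmonic except on the part of the track already traversed.

Real rock is cracked and anisotropic, and it may also be struck by the strangelet's bow shock. We therefore begin without Hooke's law. Let $d$ be the traceless part of $e$, and write

$$\sigma=\kappa\,({\rm tr}\,e)\,I+S$$

with a constant bulk modulus $\kappa\ge0$. The remainder $S$ may depend in any way on position, strain, strain rate and history. We call a region *intact* if $|d|\le\epsilon$ and $|S|\le Y$ there at all times, where $|d|^2=d_{ij}d_{ij}$. Put

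$$c^2=(40\kappa+11Y/\epsilon)/\rho.$$

**Result 2.** Consider an intact ball of rock of uniform density and radius $L$, centered at distance $b>L$ from the track. Whatever forces act on its boundary,

$$L\le L_{\max}(b)=\frac{c\,\epsilon\, b^2}{\sqrt2\,GM}\left(V+\sqrt{V^2+\frac{\sqrt2\,GM}{\epsilon b}}\right).\tag{5}$$

In particular $L_{\max}<b$ throughout the tube $b<b_1=\sqrt2\,GM/[\epsilon c(2V+c)]$.

*Proof.* Let $N$ be a constant, symmetric, traceless tensor with $|N|=1$. Taking the gradient of Eq. (3) and contracting with $N$ gives

$$\rho\,N{:}(\ddot d-\ddot e^{\,0})=N{:}\nabla{\rm div}\,S+\kappa\,N{:}\nabla\nabla\,{\rm tr}\,e.\tag{6}$$

Every strain field obeys $\partial_i\partial_ke_{jk}+\partial_j\partial_ke_{ik}=\Delta e_{ij}+\partial_i\partial_j{\rm tr}\,e$. Contracting with $N$ eliminates the compression, on which we have assumed no bound:

$$N{:}\nabla\nabla\,{\rm tr}\,e=6\,N{:}\nabla{\rm div}\,d-3\,\Delta(N{:}d).\tag{7}$$

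Measure $\mathbf x$ from the center of the ball and set $\mathbf n=\mathbf x/|\mathbf x|$. We average Eq. (6) with the weight $\psi=(L-|\mathbf x|)_+$, for which $\int\psi=\pi L^4/3$ and

$$\nabla\nabla\psi=-\frac{I-\mathbf n\mathbf n}{|\mathbf x|}\,\Theta(L-|\mathbf x|)+\mathbf n\mathbf n\,\delta(|\mathbf x|-L).$$

For discontinuous fields, smooth $\psi$ and approach $L$ from below.

Let $Q$ be the symmetric part of $(N\mathbf n)\otimes\mathbf n$, and $Q'$ its traceless part. After two integrations by parts, $S$ is paired with $-(N-Q)/|\mathbf x|$ inside the ball and with $Q$ on its surface. Likewise $\kappa d$ is paired with $6Q'/|\mathbf x|$ inside and with $6Q'-3N$ on the surface.

The angular averages $\langle|N\mathbf n|^2\rangle=1/3$ and $\langle(\mathbf n\cdot N\mathbf n)^2\rangle=2/15$ give

$$\langle|N-Q|^2\rangle=\tfrac{17}{30},\qquad\langle|Q|^2\rangle=\tfrac7{30},\qquad\langle|Q'|^2\rangle=\tfrac{17}{90},\qquad\langle|6Q'-3N|^2\rangle=\tfrac{19}5.$$

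The interior and surface integrals contribute factors $2\pi L^2$ and $4\pi L^2$. By the Cauchy–Schwarz inequality, the weighted mean of the right side of Eq. (6) is at most

$$\frac{3Y}{L^2}\Big(2\sqrt{\tfrac{17}{30}}+4\sqrt{\tfrac7{30}}\Big)+\frac{3\kappa\epsilon}{L^2}\Big(12\sqrt{\tfrac{17}{90}}+4\sqrt{\tfrac{19}5}\Big)\le\frac{\rho\,\epsilon c^2}{L^2}.$$

Let $f(t)$ and $f_0(t)$ be the weighted means of $N{:}d$ and $N{:}e^0$. We have shown that $|\ddot f-\ddot f_0|\le\epsilon c^2/L^2$, and $|f|\le\epsilon$ by assumption. For every $\tau>0$ it follows that

$$|f_0(\tau)-2f_0(0)+f_0(-\tau)|\le4\epsilon+\epsilon c^2\tau^2/L^2.\tag{8}$$

Because $N{:}e^0$ is harmonic in the ball, $f_0$ equals its value at the center. Choose $N=(\hat{\mathbf b}\hat{\mathbf b}-\hat{\boldsymbol\theta}\hat{\boldsymbol\theta})/\sqrt2$ there, and put $t=0$ at closest approach. Equation (4) gives

$$\sqrt2\,f_0=2\ell\,(r-\zeta)/b^2-\ell/r.$$

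With $y=\sqrt{b^2+V^2\tau^2}-b$, the left side of Eq. (8) is at least $2\sqrt2\,\ell y/b^2$, while $V^2\tau^2=y^2+2by$. The choice $y=2VL/c$ yields

$$\frac{\sqrt2\,GM}{\epsilon b^2}\le\frac{2cV}{L}+\frac{bc^2}{L^2}.$$

Solving for $L$ gives Eq. (5), and setting $L=b$ gives $b_1$. $\square$

For $b\ll\ell/\epsilon$, Eq. (5) has the form $L\propto b^{3/2}$ estimated in [6]. Farther out the encounter is too brief for a static balance, and the law becomes

$$L_{\max}\simeq\sqrt2\,c\,\epsilon Vb^2/GM.$$

This is inversely proportional to the tidal strain rate. Fragment sizes controlled by strain rate are familiar from models of dynamic fragmentation [11].

The $b^2$ law has the right order. Take a loose Hookean ball with $L\ll b$ and shear wave speed $c_S$. In its falling frame the tidal acceleration has rms value $\sqrt{6/5}\,GML/r^3$. The energy $w$ gained per unit mass therefore obeys

$$\sqrt{2w}\le\sqrt{6/5}\;GML\int\frac{dt}{r^3}=\sqrt{24/5}\;\frac{GML}{Vb^2}.$$

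Since $w\ge c_S^2d_{\rm rms}^2$, the rms shear strain stays below $\epsilon$ whenever $L<0.64\,c_S\epsilon Vb^2/GM$.

For homogeneous isotropic rock the fracture front can be found exactly. Let the wave speeds be $c_P>c_S$, with $V>c_P$. Suppose Hooke's law holds until the largest principal stress reaches $Y_t$, the tensile strength plus the confining pressure. Put

$$\epsilon_t=\frac{Y_t}{2\rho c_S^2},\qquad\cos\vartheta=\frac\zeta r,\qquad s=\sqrt{5+4\cos\vartheta}.$$

**Result 3.** Assume that the strangelet's bow shock does not overtake the front described below. Then all rock with $b<b_*$ reaches its cracking stress before any wave from the track or from another crack can arrive. It does so on the convex surface $r(s-1)=2\ell/\epsilon_t$. The radius is

$$b_*=\frac{\ell}{2\epsilon_t}\sqrt{\frac{(9-s_*^2)(s_*+1)}{s_*-1}}=\frac{GM}{c_PV\epsilon_t}\left[1-\frac{c_P^2}{2V^2}+O\!\left(\frac{c_P^4}{V^4}\right)\right],\tag{9}$$

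where $s_*$ is the unique root in $(1,3)$ of

$$\frac{(s-1)(s^3-s^2-s+9)^2}{16\,(3s^3-5s^2+9s+9)}=\frac{c_P^2}{V^2}.\tag{10}$$

Beyond $b_*$ the front is subsonic.

*Proof.* The field $\mathbf u^0$ is free of divergence and curl. It therefore exerts no elastic force and solves Eq. (3) with $\sigma=2\rho c_S^2e^0$. Such free fall ahead of the first wave is known for earthquake gravity signals [12] and for gaseous wakes [13].

To see that this is the causal solution, switch the force on at a time $t_0$. The solution starting from rest is

$$\mathbf u^0(t)-\mathbf u^0(t_0)-(t-t_0)\,\dot{\mathbf u}^0(t_0),$$

and the added strain is $O(1/|t_0|)$ as $t_0\to-\infty$. By finite propagation speed, $e=e^0$ at any event whose backward sound cone contains neither the traversed track nor failed rock.

The principal strains in Eq. (4) are $e^0_{\theta\theta}$ and $\ell(1\pm s)/[2(r+\zeta)]$. Only one is tensile. Using $r+\zeta=r(s^2-1)/4$, it equals $2\ell/W$ with $W=r(s-1)$. The overstressed region is therefore

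$$\mathcal F=\{W\le2\ell/\epsilon_t\},$$

and it contains the traversed track.

With primes denoting $\vartheta$ derivatives, $s'=-2\sin\vartheta/s$ and $\sin^2\vartheta=(9-s^2)(s^2-1)/16$. These give

$$(s-1)+s''=\frac{3s^4-4s^3+9}{4s^3}>0,$$

which is the condition for the polar curve $W={\rm const}$ to be strictly convex. They also give

$$\partial_\zeta W=\frac{(s-1)(s^3-s^2-s+9)}{8s},\qquad|\nabla W|^2=\frac{(s-1)(3s^3-5s^2+9s+9)}{4s^2}.$$

The left side of Eq. (10) is thus $\nu_\zeta^2$, where $\boldsymbol\nu$ is the outward unit normal of $\mathcal F$. By convexity, $\nu_\zeta$ falls monotonically from 1 to 0 as $s$ goes from 3 to 1, while $b$ increases.

In the frame of the mass, the backward sound cone of a point $\mathbf p$ is the union over $t'>0$ of the balls with center $\mathbf p+Vt'\hat{\boldsymbol\zeta}$ and radius $c_Pt'$. If $\mathbf p\in\partial\mathcal F$ and $V\nu_\zeta>c_P$, these balls lie strictly outside the tangent plane at $\mathbf p$. They therefore miss $\mathcal F$. The rock in the cone remains Hookean, and the stress at $\mathbf p$ is exactly $Y_t$. If $V\nu_\zeta<c_P$, the cone enters $\mathcal F$.

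Evaluating $b=r\sin\vartheta$ at $V\nu_\zeta=c_P$ gives the first form of Eq. (9). Expanding in $s_*-1\simeq4c_P^2/V^2$ gives the second. $\square$

The two results can be compared. For $c_P^2=3c_S^2$, $\epsilon=\sqrt2\,\epsilon_t$, $Y=2\rho c_S^2\epsilon$ and $V\gg c$, one finds $b_1\simeq b_*/11$. Dropping Hooke's law and the assumption about the bow shock costs only this constant factor.

## 4. Entry and exit features

Let the Hookean rock fill $z>0$, with a traction-free surface and horizontal coordinates $\mathbf X$. The mass is at $(V_tt,\,0,\,\eta V_nt)$, where $V_n>0$ and $V>c_P$. The sign $\eta$ is $+1$ for entry and $-1$ for exit. For complex $U$ define

$$\gamma_{P,S}=\frac{U}{c_{P,S}}\sqrt{1+\frac{c_{P,S}^2}{U^2}},\qquad D=(\gamma_S^2+1)^2-4\gamma_P\gamma_S,\qquad h_\eta(U)=\frac{(\gamma_S-\eta)^2}{c_S^2D}.$$

Here $D$ is the Rayleigh function. On this sheet it vanishes only at $U=0$ and at $U=\pm ic_R$, where $c_R<c_S$ is the Rayleigh wave speed [14]. Hence $h_\eta$ is analytic off the segment $[-ic_P,ic_P]$.

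For $\mathbf n=(\cos\varphi,\sin\varphi)$ put $U=V_n-iV_tn_x$. Write $\mathbf X-V_tt\,\hat{\mathbf x}=\varrho\,\hat{\mathbf e}$ with $|\hat{\mathbf e}|=1$, so that $r^2=\varrho^2+V_n^2t^2$. Finally, define the complex direction

$$\mathbf n_*=(iV_nt\,\hat{\mathbf e}+r\,\hat{\mathbf e}^\perp)/\varrho.$$

**Result 4.** Until the first wave from the track or from failed rock arrives, the horizontal surface strain is

$$e_{ij}=\frac{GM}{2\pi}\int_0^{2\pi}\frac{n_in_j\,h_\eta(U)}{Ut+i\,\mathbf n\cdot\mathbf X}\,d\varphi\;-\;\Theta(t)\,\frac{2GM}{r}\,{\rm Re}\big[n_in_j\,h_\eta(U)\big]_{\mathbf n=\mathbf n_*}.\tag{11}$$

At $t=0$ and at $\varrho=0$ the formula is understood by continuity. At normal incidence it reduces to $e_{ij}=V^2h_\eta(V)\,e^0_{ij}$. Thus, at equal distance from the crossing point and equal time from the crossing,

$$\mathcal R\equiv\frac{e^{\rm exit}_{ij}}{e^{\rm entry}_{ij}}=\left(\frac{\sqrt{1+V^2/c_S^2}+1}{\sqrt{1+V^2/c_S^2}-1}\right)^2.\tag{12}$$

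*Proof.* Let $\mathbf u'$ be the retarded response to the surface load that cancels the traction of $\mathbf u^0$. The difference $\mathbf u-\mathbf u^0-\mathbf u'$ is generated only on the track and in failed rock. It vanishes at the events considered.

First take $t<0$, and set $\xi_\gamma=\gamma z-i\,\mathbf n\cdot\mathbf X-Ut$. Near the surface ${\rm Re}\,\xi_\eta>0$, and Whittaker's integral gives $1/r=(2\pi)^{-1}\int d\varphi/\xi_\eta$. Up to a translation, $\mathbf u^0+\mathbf u'$ is then the average over $\varphi$ of

$$\frac{GM}{U^2}\Big[(-i\mathbf n,\eta)\ln\xi_\eta+C_P\,(-i\mathbf n,\gamma_P)\ln\xi_{\gamma_P}+C_S\,(-i\gamma_S\mathbf n,1)\ln\xi_{\gamma_S}\Big].$$

The first term is free fall. The others are a pressure wave and a shear wave, since $\gamma_{P,S}^2-1=U^2/c_{P,S}^2$. Their strains are superpositions of $e^{-k\xi}$ with $k>0$. These grow from $t=-\infty$ and decay with depth, because ${\rm Re}\,U>0$ and ${\rm Re}\,\gamma_{P,S}>0$. They are therefore the retarded solutions.

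At $z=0$ the three arguments coincide. The shear and normal tractions vanish when

$$2\gamma_PC_P+(\gamma_S^2+1)C_S=-2\eta,\qquad(\gamma_S^2+1)C_P+2\gamma_SC_S=-2.$$

The solution is

$$C_P=\frac{4\eta\gamma_S-2(\gamma_S^2+1)}{D},\qquad C_S=\frac{4\gamma_P-2\eta(\gamma_S^2+1)}{D}.$$

The horizontal motion is that of free fall multiplied by

$$1+C_P+\gamma_SC_S=\frac{(\gamma_S^2-1)(\gamma_S-\eta)^2}{D}=U^2h_\eta(U).$$

Differentiation gives Eq. (11) for $t<0$.

Next we continue in time. The surface strain of $\mathbf u'$ is the convolution of the load with the strain kernel of Lamb's problem [14]. That kernel is a distribution supported in $|\mathbf X|\le c_Pt$ and homogeneous of degree $-3$ in $(\mathbf X,t)$. The load is analytic away from $\{\mathbf X=0,\ t\ge0\}$ and homogeneous of degree $-1$. The convolution therefore converges at early times and is analytic for $t<|\mathbf X|/c_P$. It suffices to continue the integral in Eq. (11) analytically.

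The denominator of the integrand is $V_nt+i\varrho\,\mathbf n\cdot\hat{\mathbf e}$. Its two zeros, $\mathbf n_*$ and $-\bar{\mathbf n}_*$, cross the real $\varphi$ axis at $t=0$. At these zeros its $\varphi$ derivative is $\mp ir$, so each pole adds $-1/r$ times the numerator. The sign is fixed by the case of a unit numerator, where the angular average is ${\rm sgn}(t)/r$ and the continuation is $-1/r$. The two numerators are complex conjugates, which gives the last term of Eq. (11).

It remains to check that $U(\mathbf n_*)$ avoids the cut. Suppose $U(\mathbf n_*)=i\omega$ with $\omega$ real, $|\omega|\le c_P$ and $t>0$. Then $\mathbf n_*\cdot\mathbf X=-\omega t$ is real, so $\mathbf X\perp\hat{\mathbf e}$ and

$$|\mathbf X|=(\varrho/r)\,|\omega|\,t\le c_Pt.$$

Such an event is not ahead of the first wave.

At normal incidence $U=V$ for every $\varphi$. The factor $V^2h_\eta(V)$ then comes out of the average, and Eq. (12) follows. $\square$

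At normal incidence, with Poisson ratio $\nu\ge0$ and $\zeta=-Vt$, the surface stresses are

$$\begin{pmatrix}\sigma_{bb}\\ \sigma_{\theta\theta}\end{pmatrix}=\frac{2\rho c_S^2\,GM\,h_\eta(V)}{1-\nu}\begin{pmatrix}\dfrac{1-\nu}{r+\zeta}-\dfrac1r\\[3mm]-\dfrac{1-\nu}{r+\zeta}-\dfrac\nu r\end{pmatrix}.\tag{13}$$

Since $\gamma_S>\gamma_P$ for real $U>0$, both $D$ and $h_\eta(V)$ are positive.

To illustrate the consequences, take shallow rock with $\rho=2700\ {\rm kg/m^3}$, $c_P=6$ km/s, $c_S=3.5$ km/s and $Y_t=10$ MPa, and let $V=40$ km/s.

1. Equation (9) gives $b_*\simeq11\ {\rm m}\times M/(10^{-9}M_\oplus)$, where $M_\oplus$ is the Earth's mass. This is about $10^4$ times the capture radius $4GM/V^2$ within which entrainment was considered in [6].

2. The hoop stress is compressive in both Eq. (4) and Eq. (13). The first tidal cracks are therefore shells around the track, and rings at the surface for normal incidence. A pressurized cavity, by contrast, opens radial cracks.

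3. At normal incidence the exit is more strongly strained than the entry. The ratio is $\mathcal R=1.42$ at 40 km/s and $2.0$ at 20 km/s. Because Eq. (13) is homogeneous in $(b,t)$, the curves $\sigma_{bb}=Y_t$ for exit and entry are similar, with the same ratio.

4. The ratio determines the speed, $V=2c_S\mathcal R^{1/4}/(\mathcal R^{1/2}-1)$, and the size then determines the mass. Reading $\mathcal R$ from real scars requires that later waves preserve the first cracks, which we have not shown.

The main effect left uncomputed is direct contact between the strangelet and the rock. The tidal front leads the mass by $\ell/\epsilon_t$. In the example, this exceeds the radius of a strangelet of density $4\times10^{17}\ {\rm kg/m^3}$ for $M\gtrsim3\times10^{-11}M_\oplus$. That comparison is only a guide to the assumption in Result 3. The contact blast can carry more energy than the tide and may overprint the rings. Result 2 holds in its presence.

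## 5. Summary and Conclusions

The clustered quark model of Eq. (1) always has a window of stable strange matter, but the window is bounded. For clusters calibrated to the observed baryon masses, the stability threshold is the unclustered one. This decides the suggestion of [2] within that model, and leaves the question open in QCD.

For impacts, the qualitative picture of [2] and the static estimate of [6] are replaced by a fragment bound that needs no Hooke's law, an exact supersonic fracture front, and an exact surface solution with a definite excess of exit over entry strain. These results fix a minimum amount of damage and the geometry of the first cracks. They depend on the impactor only through its mass and trajectory, so telling a strangelet from a black hole still requires a measurement of the contact damage.
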